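\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Strong graded locality of minimal $W$-algebras]{An elementary proof of the strong graded locality of minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

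\begin{abstract}
Carpi and Gaudio proved that every unitary minimal $W$-algebra is strongly graded-local, and hence defines an irreducible graded-local conformal net. We give an elementary proof of the strong graded locality which needs no case distinction, no explicit $\lambda$-brackets and no modular theory. It applies to every simple unitary vertex operator superalgebra generated by its conformal vector and by vectors of conformal weight at most $\frac32$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A chiral conformal field theory can be described by its fields or by its algebras of bounded local operators. The first point of view leads to vertex operator superalgebras (VOSAs) and the second to graded-local conformal nets. Carpi, Kawahigashi, Longo and Weiner \cite{CKLW18} showed how to pass from fields to nets for unitary bosonic theories, and Carpi, Gaudio and Hillier \cite{CGH} included fermions.

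Two analytic facts have to be checked in this passage. The vertex operators must satisfy polynomial energy bounds, and the von Neumann algebras which they generate in disjoint intervals of the circle must graded-commute. The second fact is delicate because unbounded operators can commute on a common core without generating commuting algebras \cite{Nel59}. A unitary VOSA with both properties is called strongly graded-local. In the bosonic case they are conjectured always to hold \cite[Conjecture 8.18]{CKLW18}. The recent preprints \cite{OAI26} and \cite{HT26} contain, respectively, a proof for strongly rational vertex operator algebras and several equivalent formulations.

The minimal $W$-algebras of \cite{KRW03,KW04} include the Virasoro and the $N=1,2,4$ super-Virasoro VOSAs. The unitary ones were classified in \cite{KMP23}, and most of them are neither bosonic nor rational. Carpi and Gaudio proved that they are all strongly graded-local \cite[Theorem 3.6]{CG25}.

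Their proof, the only one we know of, refers to earlier work for the collapsing levels and for the $N=0,1,2$ cases. For the other cases it has three steps. First, the generators satisfy linear energy bounds. This is obtained from the unitary structure described in \cite{KMP23} and from the explicit $\lambda$-bracket of two generators of weight $\frac32$, whose terms are estimated by known bounds for currents, Virasoro fields and normally ordered products. Second, a commutator theorem gives graded locality for the algebras of the generators. Third, \cite[Theorem 6.4]{CGH} extends it to all fields. This last theorem, like its bosonic model \cite[Theorem 8.1]{CKLW18}, is the deepest ingredient. It rests on Tomita--Takesaki theory and on a Bisognano--Wichmann property for smeared vertex operators.

In this article we keep the outline and replace the first and third steps. The first step turns out to need no information about the model: in any simple unitary VOSA, the Cauchy--Schwarz inequality bounds the zero modes of all vectors of weight two, and linear energy bounds in weight $\frac32$ follow. The third step becomes an analogue of Dong's lemma. If a bounded operator commutes with $Y(a,z)$ and $Y(b,z)$ on an interval, then it commutes there with every $Y(a_{(n)}b,z)$, because these fields are the Taylor coefficients of $(z-w)^rY(a,z)Y(b,w)$ on the diagonal. The second step is classical, and we include a short proof of the case we need. Thus no energy bound and no locality criterion is quoted, and all that we use about minimal $W$-algebras is the list of weights of their generators. As in \cite{CG25}, the conformal net is then given by the general construction of \cite[Section 4]{CGH}. We do not discuss its representations, for which see \cite[Section 4]{CG25}.

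Several of our tools come from earlier work. Odd modes are bounded by their anticommutator in \cite{CKL08} and \cite[Proposition 2.3]{CG25}. The induction on the energy for even modes goes back to \cite{GW85,BS90}, see also \cite{CTW22}. Norms with an energy cutoff, and inequalities bounding such a norm by a smaller power of itself, appear in \cite{CT23} and \cite[Section 3]{OAI26}. The latter recovers a zero mode $a_0$ from $[L_1,a_{-1}]$; there the cutoff grows at each step and an a priori exponential bound is needed. We use $[L_m,a_{-m}]$ with $m$ equal to the cutoff, and then the inequality closes at once. Averaging bounded operators over rotations is standard, cf.\ \cite[Chapter 6]{CKLW18}, and the affiliation of Wick powers with the free field algebras \cite{LS65} is an early relative of our third step.

Section \ref{sec:prelim} fixes the notation. The energy bounds are proved in Section \ref{sec:bounds} and the main result, Theorem \ref{theo:W}, in Section \ref{sec:locality}.

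\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{Kac98,CGH,CG25}. Throughout, $V$ is a simple unitary VOSA with vacuum vector $\Omega$, conformal vector $\nu$ and scalar product $(\cdot|\cdot)$, linear in the second variable. Then $V$ is of CFT type \cite[Proposition 3.10]{CGH}: it is the orthogonal sum of the finite-dimensional $L_0$-eigenspaces $V_d$ with $d\in\half\Z_{\geq0}$, and $V_0=\C\Omega$. A vector $a\in V_d$ is \textit{homogeneous} of weight $d_a=d$. It is even if $d\in\Z$ and odd otherwise. Its \textit{modes} are defined by
\[
Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}=\sum_{n\in\Z-d_a}a_nz^{-n-d_a}.
\]
We put $a_n=0$ for $n\notin\Z-d_a$ and extend $a\mapsto a_n$ linearly. The operator $a_n$ lowers weights by $n$. We have $\nu_n=L_n$ and $(L_{-1}a)_n=-(n+d_a)a_n$, and graded commutators are given by
\begin{equation}\label{eq:comm}
[a_p,b_q]=\sum_{j\geq0}\binom{p+d_a-1}{j}(a_{(j)}b)_{p+q},
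\qquad a_{(j)}b\in V_{d_a+d_b-1-j}.
\end{equation}

By unitarity, the adjoint of $a_n$ on $V$ is $a_n^\dagger=\overline{a}_{-n}$. Here $a\mapsto\overline a=e^{L_1}(-1)^{2L_0^2+L_0}\theta(a)$ is an antilinear involution fixing $\nu$, and the PCT operator $\theta$ commutes with all $L_n$. We call $a$ \textit{Hermitian} if $\overline a=a$. The involution preserves the space $Q_d:=V_d\cap\ker L_1$ of \textit{quasi-primary} vectors of weight $d$, so $Q_d$ has a basis of Hermitian vectors. Since $L_1^\dagger=L_{-1}$,
\begin{equation}\label{eq:qp}
V_d=Q_d\oplus L_{-1}V_{d-1}.
\end{equation}

Put $N:=L_0+1$. For an integer $m\geq0$, let $V_{<m}:=\bigoplus_{d<m}V_d$, and let $\norm{T}_m$ be the norm of the restriction of an operator $T$ to this finite-dimensional space. In particular $\norm{T}_0=0$.

\begin{defin}
A vector $a\in V$ satisfies \textit{energy bounds} if there are $M,s,k\geq0$ such that $\norm{a_nv}\leq M(1+\abs n)^s\norm{N^kv}$ for all $n$ and all $v\in V$. The bounds are \textit{linear} if one can take $k=1$. If all its vectors satisfy energy bounds, $V$ is \textit{energy-bounded}.
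\end{defin}

A mode maps different weight spaces to orthogonal spaces. Hence, up to a change of $M$, the inequality in the definition is equivalent to $\norm{a_n}_m\leq M(1+\abs n)^sm^k$ for all $n$ and all $m\geq1$.

We next recall a well-known way of writing the $(n)$-products, cf.\ \cite{BK06}. Let $a,b$ be homogeneous. By locality there is an integer $r\geq0$ such that
\begin{equation}\label{eq:K}
(z-w)^rY(a,z)Y(b,w)=\pm(z-w)^rY(b,w)Y(a,z)=:\sum_{p,q\in\Z}K_{p,q}z^pw^q,
\end{equation}
with the minus sign when $a$ and $b$ are both odd. Explicitly,
\[
K_{p,q}=\sum_{l=0}^r(-1)^l\binom rl a_{(r-l-p-1)}b_{(l-q-1)},
\]
and the two factors can be interchanged in all terms at the cost of an overall sign. Thus $K_{p,q}$ raises weights by $p+q+d_a+d_b-r$. Put $t:=r+d_a+d_b$. As either factor can act first and $V$ has no negative weights,
\begin{equation}\label{eq:quadrants}
\begin{aligned}
K_{p,q}V_{<m}&=0 &&\text{unless } p,q\geq-m-t,\\
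K_{p,q}^\dagger V_{<m}&=0 &&\text{unless } p,q\leq m+t.
\end{aligned}
\end{equation}
The field $Y(a_{(n)}b,w)$ is
\[
\Res_z\bigl(\iota_{z,w}(z-w)^n\,Y(a,z)Y(b,w)\mp\iota_{w,z}(z-w)^n\,Y(b,w)Y(a,z)\bigr),
\]
where $\iota_{z,w}$ denotes the expansion in $\abs z>\abs w$, see \cite{Kac98}. Insert \eqref{eq:K} and use the identity $(\iota_{z,w}-\iota_{w,z})(z-w)^{-j-1}=\sum_{p\in\Z}\binom pj z^{-p-1}w^{p-j}$. It follows that $a_{(n)}b=0$ for $n\geq r$, and that
\begin{equation}\label{eq:product}
\forall j\geq0\qquad
Y(a_{(r-1-j)}b,w)=\sum_{p,q\in\Z}\binom pj K_{p,q}\,w^{p+q-j}.
\end{equation}
A first consequence is the following standard fact, cf.\ \cite[Proposition 6.1]{CKLW18}.

\begin{lem}\label{lem:polynomial}
If $V$ is generated by homogeneous vectors satisfying energy bounds, then it is energy-bounded.
\end{lem}

\begin{proof}
If $a$ and $b$ satisfy energy bounds, then $\norm{K_{p,q}}_m$ is bounded by a polynomial in $\abs p,\abs q,m$. By \eqref{eq:quadrants}, the terms of \eqref{eq:product} with $p+q=s$ vanish on $V_{<m}$ unless $\abs p,\abs q\leq\abs s+m+t$. So the norm of their sum on $V_{<m}$ is bounded by a polynomial in $\abs s$ and $m$, and every $a_{(n)}b$ satisfies energy bounds.
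\end{proof}

Suppose now that $V$ is energy-bounded, and let $\Hil$ be its completion. A \textit{test function} for an even, respectively odd, vector $a$ is a smooth function $f(x)=\sum_n\widehat f_ne^{inx}$ on $\R$ with $n$ running over $\Z$, respectively $\Z-\half$. We regard its support as a subset of $S^1$. The \textit{smeared vertex operator} $Y(a,f)$ is the closure of the operator $\sum_n\widehat f_na_n$ with domain $V$. It is symmetric if $a$ is Hermitian and $f$ is real. The energy bounds give $\norm{N^la_nv}\leq M(1+\abs n)^{s+l}\norm{N^{k+l}v}$ for all $l\geq0$. Hence modes and smeared vertex operators act continuously on the Fr\'echet space $\Hil^\infty:=\bigcap_lD(N^l)$, and the series for $Y(a,f)$ converges absolutely there.

For homogeneous $a$, the formula $h(e^{ix})=e^{id_ax}f(x)$ is a support-preserving bijection between its test functions $f$ and the functions $h\in C^\infty(S^1)$. With $\sigma$ the normalized Haar measure of $S^1$, we have on $\Hil^\infty$
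\begin{equation}\label{eq:smear}
Y(a,f)=a[h]:=\sum_{n\in\Z}\Bigl(\int_{S^1}h(z)z^{-n-1}\,d\sigma(z)\Bigr)a_{(n)}.
\end{equation}
For $u,v\in V$, the series $(u|[Y(a,z),Y(b,w)]v)$ has polynomially bounded coefficients, so it is a distribution on $S^1\times S^1$. It is annihilated by $(z-w)^r$ and is therefore supported on the diagonal. Consequently,
\begin{equation}\label{eq:wightman}
[Y(a,f),Y(b,g)]v=0\qquad\text{if $v\in V$ and }\supp f\cap\supp g=\emptyset.
\end{equation}

The von Neumann algebra $W^*(\mathcal F)$ generated by a family $\mathcal F$ of closed densely defined operators is determined by its commutant, which consists of the bounded $X$ with $XA\subseteq AX$ and $X^*A\subseteq AX^*$ for all $A\in\mathcal F$. An \textit{interval} is a non-empty, non-dense open arc $I\subset S^1$, and $I'$ is the interior of its complement. Put
\[
\A_V(I):=W^*\bigl(\{Y(a,f)\mid a\in V\text{ even or odd},\ \supp f\subset I\}\bigr).
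\]
Let $\Gamma:=e^{2\pi iL_0}$ be the parity operator, which normalizes each $\A_V(I)$, and let $Z:=(1-i\Gamma)/(1-i)$. The unitary $Z$ commutes with even operators, and $ZTZ^*=iT\Gamma$ for odd $T$. So $S$ and $T$ graded-commute exactly when $S$ and $ZTZ^*$ commute.

\begin{defin}
$V$ is \textit{strongly graded-local} if it is energy-bounded and $\A_V(I')\subseteq Z\A_V(I)'Z^*$ for every interval $I$.
\end{defin}

For a simple strongly graded-local unitary VOSA $V$, the family $\A_V$ is an irreducible graded-local conformal net, whose isomorphism class does not depend on the choice of the unitary structure \cite[Section 4]{CGH}. We use this only for the second sentence of Theorem \ref{theo:W}.

\section{Linear energy bounds}\label{sec:bounds}

In this section $V$ is an arbitrary simple unitary VOSA. The letter $C$ denotes constants which may change from line to line. They may depend on $V$ and on the vector $a$, but not on $m$, $n$ or $v$.

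\begin{lem}\label{lem:zero}
If $d\in\{0,1,2\}$ and $a\in V_d$, then $\norm{a_0}_m\leq Cm^d$ for all $m\geq1$.
\end{lem}

\begin{proof}
We show by induction on $d$ that the finite numbers
\[
x_d(m):=m^{-d}\max\{\norm{a_0}_m\mid a\in V_d,\ \norm a\leq1\}
\]
are bounded in $m$. Clearly $x_0(m)=1$. Let $d\in\{1,2\}$ and let $a\in Q_d$ be Hermitian. We have $L_1a=0$, $L_2a=(\nu|a)\Omega$ and $L_ja=0$ for $j>2$, so \eqref{eq:comm} gives
\begin{align}
[L_m,a_{-m}]&=dm\,a_0+\binom{m+1}{3}(\nu|a),\label{eq:La}\\
[a_m,a_{-m}]&=\sum_{j=1}^{2d-1}\left[\binom{m+d-1}{j}-\binom{d-1}{j}\right](a_{(j)}a)_0.\label{eq:aa}
\end{align}
In \eqref{eq:aa} we have subtracted $[a_0,a_0]=0$, which removes the term $j=0$. The remaining vectors $a_{(j)}a$ have weight $2d-1-j\leq d$.

Let $v\in V_{<m}$ be a unit vector. Then $L_mv=a_mv=0$. The Virasoro relations, \eqref{eq:aa} and the inductive hypothesis give
\begin{align*}
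\norm{L_{-m}v}^2&=(v|[L_m,L_{-m}]v)\leq Cm^3,\\
\norm{a_{-m}v}^2&=(v|[a_m,a_{-m}]v)\leq Cm^{2d-1}(1+x_d(m)).
\end{align*}
Likewise $(v|[L_m,a_{-m}]v)=(L_{-m}v|a_{-m}v)$. Since $(\nu|a)=0$ unless $d=2$, the Cauchy--Schwarz inequality and \eqref{eq:La} yield
\[
\abs{(v|a_0v)}\leq Cm^d\sqrt{1+x_d(m)}.
\]
The operator $a_0$ is symmetric and preserves $V_{<m}$, so $\norm{a_0}_m$ obeys the same bound. By induction this bound also holds for $a=L_{-1}b$ with $b\in V_{d-1}$, because then $a_0=(1-d)b_0$. By \eqref{eq:qp}, vectors of these two kinds form a basis of $V_d$. Therefore $x_d(m)\leq C\sqrt{1+x_d(m)}$, which forces $x_d(m)\leq C^2+1$.
\end{proof}

\begin{prop}\label{prop:linear}
The conformal vector and all Hermitian quasi-primary vectors of weight $\half$, $1$ or $\frac32$ satisfy linear energy bounds.
\end{prop}

\begin{proof}
Let $a$ be one of these vectors and let $v\in V_{<m}$ be a unit vector. If $a$ is odd, then the vectors $a_{(j)}a$ with $j\geq0$ lie in $V_0+V_1+V_2$ and vanish for $j>2$. By \eqref{eq:comm} and Lemma \ref{lem:zero},
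\[
\norm{a_nv}^2+\norm{a_{-n}v}^2=(v|[a_n,a_{-n}]v)\leq C(1+\abs n)^2m^2.
\]

Now let $a\in Q_1$ or $a=\nu$. Then $\norm{a_0}_m\leq Cm$, by Lemma \ref{lem:zero} in the first case and trivially in the second. For $n\geq1$ we have $\norm{[a_n,a_{-n}]}_m\leq Cn^3m$, by \eqref{eq:aa} and by the Virasoro relations respectively. Moreover $a_n$ maps $V_{<m}$ into $V_{<m-1}$, so $\norm{a_n}_m\leq\norm{a_{-n}}_{m-1}$ by adjunction. The identity $\norm{a_{-n}v}^2=\norm{a_nv}^2+(v|[a_n,a_{-n}]v)$ now gives
\[
\norm{a_{-n}}_m^2\leq\norm{a_{-n}}_{m-1}^2+Cn^3m.
\]
Summing over $m$, we get $\norm{a_n}_m^2\leq\norm{a_{-n}}_m^2\leq Cn^3m^2$.
\end{proof}

\section{Strong graded locality}\label{sec:locality}

We begin with a special case of the commutator theorems of \cite{Nel72,DF77} and \cite[Section 19.4]{GJ87}.

\begin{prop}\label{prop:commute}
Let $V$ be energy-bounded, and let $a,b$ be homogeneous Hermitian vectors satisfying linear energy bounds. If $f,g$ are real test functions with disjoint supports, then $A:=Y(a,f)$ and $B:=ZY(b,g)Z^*$ generate commuting von Neumann algebras.
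\end{prop}

\begin{proof}
Let $\Hil^1$ be the Hilbert space $D(N)$ with norm $\norm{N\xi}$. The closed symmetric operators $A$ and $B$ have core $V$ and restrict to bounded maps $\Hil^1\to\Hil$. By \eqref{eq:wightman} and continuity,
\begin{equation}\label{eq:weak}
\forall\eta,\xi\in\Hil^1\ \ \forall\lambda\in\R\qquad
((A+i\lambda)\eta|B\xi)=(B\eta|(A-i\lambda)\xi).
\end{equation}

Let $A_m$ be the compression of $A$ to $V_{<m}$, a Hermitian matrix. Since $[N,a_n]=-na_n$, there is $C>0$ such that $\norm{[N,A_m]\xi}\leq C\norm{N\xi}$ for all $m$ and all $\xi\in V_{<m}$. Take $\lambda=\pm(C+1)$. For $v\in V$ and $m$ so large that $v\in V_{<m}$, put $\xi_m:=(A_m-i\lambda)^{-1}v$. Then
\[
\abs\lambda\,\norm{N\xi_m}\leq\norm{(A_m-i\lambda)N\xi_m}\leq\norm{Nv}+C\norm{N\xi_m},
\]
that is, $\norm{N\xi_m}\leq\norm{Nv}$. So a subsequence converges weakly in $\Hil^1$ to some $\xi$. For each $u\in V$ we have $(u|(A-i\lambda)\xi_m)=(u|v)$ for large $m$, whence $(A-i\lambda)\xi=v$.

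This holds for both signs of $\lambda$. Hence $A$ is self-adjoint, and both $R:=(A-i\lambda)^{-1}$ and $R^*$ map $V$ into $\Hil^1$. Taking $\eta=R^*u$ and $\xi=Rv$ in \eqref{eq:weak}, with $u,v\in V$, we obtain
\[
(u|BRv)=(BR^*u|v)=(u|RBv).
\]
As $V$ is a core for $B$, it follows that $RB\subseteq BR$. The other sign of $\lambda$ gives $R^*B\subseteq BR^*$. Thus $R$, which generates $W^*(A)$, belongs to $W^*(B)'$.
\end{proof}

The next proposition takes the place of \cite[Theorem 6.4]{CGH}. It assumes no locality property of the von Neumann algebras.

\begin{prop}\label{prop:generate}
Let $V$ be energy-bounded and generated by a set $S$ of homogeneous vectors. Then, for every interval $I$, the algebra $\A_V(I)$ is equal to
\[
\B(I):=W^*\bigl(\{Y(a,f)\mid a\in S,\ f\text{ real},\ \supp f\subset I\}\bigr).
\]
\end{prop}

\begin{proof}
We must show that every $X\in\B(I)'$ lies in $\A_V(I)'$. Assume first that $X$ and $X^*$ map $V$ into $\Hil^\infty$. For homogeneous $u,v\in V$ and an operator $T$ on $\Hil^\infty$, put
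\[
\omega(T):=(u|(XT-TX)v).
\]
Since $V$ is a core, $XY(a,f)\subseteq Y(a,f)X$ if and only if $\omega(Y(a,f))=0$ for all $u,v$. If $T$ is a polynomial in the modes, then
\begin{equation}\label{eq:omega}
\omega(T)=(X^*u|Tv)-(T^\dagger u|Xv).
\end{equation}
The components of $X^*u$ and $Xv$ in $V_d$ decrease faster than every power of $d$. So if $T$ shifts all weights by $n$, then for every $l\geq0$
\begin{equation}\label{eq:decay}
\abs{\omega(T)}\leq C_l(1+\abs n)^{-l}\bigl(\norm{Tv}+\norm{T^\dagger u}\bigr),
\end{equation}
with $C_l$ independent of $T$ and $n$. In particular, for homogeneous $a$,
\[
F_a(z):=\sum_{n\in\Z}\omega(a_{(n)})z^{-n-1}
\]
is a smooth function on $S^1$, and $\omega(a[h])=\int hF_a\,d\sigma$ by \eqref{eq:smear}. Call $a$ \textit{good} if $F_a$ vanishes on $I$ for all $u,v$. Equivalently, $XY(a,f)\subseteq Y(a,f)X$ for all $f$ supported in $I$, and by linearity of $\omega$ it is enough to know this for real $f$. Thus $\Omega$ and the vectors in $S$ are good.

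Let $a,b$ be good, and let $K_{p,q}$ be as in \eqref{eq:K}. By \eqref{eq:quadrants} and \eqref{eq:omega}, $\omega(K_{p,q})$ vanishes outside the union of a translate of the positive quadrant and a translate of the negative quadrant. On this union, $\abs p+\abs q\leq\abs{p+q}+\mathrm{const}$. Now $K_{p,q}$ shifts weights by $p+q+\mathrm{const}$, and $\norm{K_{p,q}v}$ and $\norm{K_{p,q}^\dagger u}$ grow at most polynomially. By \eqref{eq:decay}, $\omega(K_{p,q})$ therefore decreases rapidly in $\abs p+\abs q$, and
\[
F(z,w):=\sum_{p,q\in\Z}\omega(K_{p,q})z^pw^q
\]
is a smooth function on $S^1\times S^1$. For $h_1,h_2\in C^\infty(S^1)$ supported in $I$, termwise integration gives
\[
\iint F(z,w)h_1(z)h_2(w)\,d\sigma(z)\,d\sigma(w)
=\sum_{l=0}^r(-1)^l\binom rl\,\omega\bigl(a[z^{r-l}h_1]\,b[w^lh_2]\bigr).
\]
This is zero, because $X$ commutes with both factors in each term. So $F$ vanishes on $I\times I$.

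For fixed $p+q$, the sum in \eqref{eq:product} and the sum of the adjoints are finite on each vector of $V$, by \eqref{eq:quadrants}. We may thus apply \eqref{eq:omega} term by term, and we get
\[
F_{a_{(r-1-j)}b}(w)=\sum_{p,q\in\Z}\binom pj\omega(K_{p,q})w^{p+q-j}=\frac1{j!}(\partial_z^jF)(w,w),
\]
where $\partial_z=-ie^{-ix}\partial_x$ for $z=e^{ix}$. The right-hand side vanishes for $w\in I$. Hence every $a_{(n)}b$ is good, and the good vectors span $V$. By linearity of $\omega$, we have $XY(a,f)\subseteq Y(a,f)X$ for all even or odd $a\in V$ and all $f$ supported in $I$. The same holds for $X^*$, so $X\in\A_V(I)'$.

Finally, let $X\in\B(I)'$ be arbitrary, and let $I_0$ be an interval with closure in $I$. Conjugation by $e^{isL_0}$ translates test functions by $s$. So if $\varphi\geq0$ is smooth, has integral one and is supported close enough to $0$, then
\[
X_\varphi:=\int_\R\varphi(s)\,e^{isL_0}Xe^{-isL_0}\,ds\in\B(I_0)'.
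\]
For $v\in V_d$ we have $X_\varphi v=\psi(L_0-d)Xv$, where $\psi(y):=\int\varphi(s)e^{isy}ds$ decreases rapidly. Thus $X_\varphi$ maps $V$ into $\Hil^\infty$, and so does $(X_\varphi)^*=(X^*)_\varphi$. The first part, applied to $I_0$, gives $X_\varphi\in\A_V(I_0)'$. As the support of $\varphi$ shrinks to $0$, $X_\varphi$ converges strongly to $X$, so $X\in\A_V(I_0)'$. Every test function supported in $I$ is supported in some such $I_0$, and hence $X\in\A_V(I)'$.
\end{proof}

\begin{theo}\label{theo:general}
A simple unitary VOSA generated by its conformal vector and by vectors of weight at most $\frac32$ is strongly graded-local.
\end{theo}

\begin{proof}
Let $S$ consist of $\nu$ and of the Hermitian quasi-primary vectors of weight $\half$, $1$ and $\frac32$. By \eqref{eq:qp}, $S$ generates $V$. Its elements satisfy linear energy bounds by Proposition \ref{prop:linear}, so $V$ is energy-bounded by Lemma \ref{lem:polynomial}. By Proposition \ref{prop:commute}, $\B(I')$ commutes with $Z\B(I)Z^*$ for every interval $I$. By Proposition \ref{prop:generate}, $\B=\A_V$.
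\end{proof}

We come to minimal $W$-algebras. Let $\g$ be a basic simple finite-dimensional Lie superalgebra, with an even $\mathfrak{sl}_2$-triple $(e,x,f)$ for which the eigenspace decomposition of $\operatorname{ad}x$ is
\[
\g=\C f\oplus\g_{-\half}\oplus\g_0\oplus\g_{\half}\oplus\C e.
\]
Let $\g^\natural$ be the centralizer of the triple, let $h^\vee$ be the dual Coxeter number, and let $k\neq-h^\vee$. Quantum Hamiltonian reduction produces a conformal vertex superalgebra $W^k(\g,f)$. By \cite[Theorem 5.1]{KW04}, it is generated by its conformal vector, by vectors $J^{\{u\}}$ of weight $1$ with $u\in\g^\natural$, and by vectors $G^{\{v\}}$ of weight $\frac32$ with $v\in\g_{-\half}$. Its simple quotient $W_k(\g,f)$ is called a \textit{unitary minimal $W$-algebra} when it is a unitary VOSA.

\begin{theo}[{\cite[Theorem 3.6]{CG25}}]\label{theo:W}
All unitary minimal $W$-algebras $W_k(\g,f)$ are strongly graded-local. Each of them therefore determines an irreducible graded-local conformal net $\A_{W_k(\g,f)}$, uniquely up to isomorphism.
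\end{theo}

\begin{proof}
The simple unitary VOSA $W_k(\g,f)$ is generated by its conformal vector and by the images of the $J^{\{u\}}$ and $G^{\{v\}}$, some of which may be zero. So Theorem \ref{theo:general} applies. The second assertion follows from the result recalled at the end of Section \ref{sec:prelim}.
\end{proof}

\begin{rem}
The hypothesis of Theorem \ref{theo:general} is preserved by graded tensor products with free fermion and Heisenberg VOSAs, since these are generated in weights $\half$ and $1$. So the theorem also applies directly to the unitary $N=3$ and big $N=4$ super-Virasoro VOSAs considered in \cite[Section 4]{CG25}.
\end{rem}

\end{document}
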